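# Sweep and merge: a short proof of the Cohen–Sagiv reduction for maximal induced subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Sagiv showed that, for a hereditary, connected-hereditary or rooted-hereditary property, listing the maximal induced subgraphs with the property reduces to the case where the input is one vertex away from having it. We prove this, with the same time bounds, by sweeping through the vertices $n$ times and merging partial answers whose union has the property. The main argument uses no solution graph, no greedy completion and no maximality test. One pigeonhole observation bounds the running time and shows that the output sets are maximal and distinct. The same sweep also gives their incremental-time results, in polynomial space.

## 1. The theorem

We follow the definitions of Cohen and Sagiv [1]. A graph may be directed and may have a distinguished root. An induced subgraph keeps the root if it contains that vertex, and otherwise has no root. A graph is *connected* if its underlying undirected graph is connected. It is *rooted* if it has a root from which every vertex is reachable. A nonempty class $\mathcal P$ of graphs is

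- *hereditary* if it is closed under induced subgraphs;
- *connected-hereditary* if its members are connected and it is closed under connected induced subgraphs;
- *rooted-hereditary* if its members are rooted and it is closed under rooted induced subgraphs.

Throughout, $\mathcal P$ is of one of these kinds. Membership can be tested in polynomial time $s(n)$ on graphs with at most $n$ vertices.

The *maximal $\mathcal P$-subgraphs problem* is to list the maximal induced subgraphs of a given graph that belong to $\mathcal P$. In the *input-restricted* problem, deleting some one vertex from the input leaves a graph in $\mathcal P$. The *io-restricted* problem has the same restriction, but asks only for the answers containing a given vertex.

Fix a graph $G$ with vertex set $V$, where $|V|=n\ge1$, and fix a *base* $B$:

- If $\mathcal P$ is hereditary, $B=\emptyset$.
- Otherwise $B=\{a\}$, where $a$ is *admissible*, meaning that $G[\{a\}]\in\mathcal P$. In the rooted case only the root can be admissible.

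Call $X\subseteq V$ *feasible* if $B\subseteq X$ and $G[X]\in\mathcal P$. Let $\operatorname{Max}(W)$ be the family of maximal feasible subsets of $W$. The members of $\operatorname{Max}(V)$ are the *solutions*, and $K$ is their number. They are the vertex sets of the maximal $\mathcal P$-subgraphs that contain $B$. Write $X+v=X\cup\{v\}$ and $X-v=X\setminus\{v\}$.

We are given a subroutine that computes $\operatorname{Max}(S+v)$ for feasible $S$. This is trivial if $v\in S$. Otherwise it is the input-restricted problem when $B=\emptyset$, and the io-restricted problem when $B=\{a\}$. Let $r(n,k)$ bound its time on instances with at most $n$ vertices and at most $k$ answers. As in [1], we charge $s$ for a membership test and $r$ for a subroutine call on an induced subgraph.

**Theorem 1 (Cohen–Sagiv).**

**(a)** In all three cases, the solutions can be listed in time $O\big(n^2K^2\,r(n,K)\,(s(n)+n)\big)$.

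**(b)** If $\mathcal P$ is hereditary, they can be listed in time $O\big(n^2K\,r(n,K)\,s(n)\big)$.

**(c)** In all three cases, the maximal $\mathcal P$-subgraphs problem is solvable in total polynomial time (polynomial in $n$ and the number of answers) if and only if the input-restricted problem is.

Parts (a) and (b) give the bounds of Theorems 6.1 and 5.1 of [1], which are stated there for two particular procedures. Our procedure for (a) is different.

An algorithm for the io-restricted problem also solves the input-restricted one: try every vertex, remove repeats, and test the empty graph if nothing was returned. Hence (c) contains Theorem 6.2 of [1], as well as Corollaries 5.2 and 6.3.

## 2. Earlier proofs and what is new

The hereditary case goes back to Lawler, Lenstra and Rinnooy Kan [7], building on Tsukiyama et al. [8]. They make one pass through the vertices. Cohen and Sagiv note that this fails for connected and rooted properties. They use a two-stack algorithm instead, and omit its correctness proof, which they call "rather intricate".

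The simplest proof I know in the literature traverses a *solution graph*, a method of Schwikowski and Speckenmeyer [9]. For connected-hereditary properties see Cohen, Kimelfeld and Sagiv [2], the simplified treatment of Cao [3], and the general framework of Conte et al. [4]. That proof has four parts:

1. A greedy procedure completes a feasible set to a solution. This needs the lemma that a feasible set with no one-vertex extension is maximal.
2. Completed answers of restricted instances define a digraph on the solutions. It is traversed using a table of visited nodes.
3. Every solution is reachable, because some successor always contains a longer prefix of a suitable ordering of the target.
4. For the total-time bound, the number of answers of a restricted instance is bounded in terms of the number of solutions.

**What is new.** We show that parts 1 and 2 can be dropped. Repeating the classical pass $n$ times and merging its answers is enough. The order of work is fixed in advance, and the only state carried between steps is one list of sets. Part 3 becomes an induction on size. The count in part 4, which is needed anyway, also bounds the list and proves that the final list is correct. The proof of (a) never decides whether a set is maximal, finished or previously seen.

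Several ingredients are borrowed. Repeating a pass to overcome a bad order is the Bellman–Ford idea. Merging is one of the operations in the two-stack algorithm of [1]. As I recall, the invariant that no two stored sets lie in one answer appears in Cohen and Sagiv's work on full disjunctions [10]. The proof of (b) is the classical one, included for completeness. The contribution is the proof that a fixed sweep with merging suffices.

Section 4 is not needed for Theorem 1. It uses the repeated sweep to give a new proof of the remaining theorems of [1], in polynomial space.

## 3. Proof of Theorem 1

We use two facts about feasible sets.

**(A)** *Every feasible $X\ne B$ has a vertex $v\in X\setminus B$ such that $X-v$ is feasible.*

In the hereditary case, take any vertex. Otherwise take a leaf $v\ne a$ of a spanning tree of $G[X]$, directed away from $a$ in the rooted case.

**(U)** *If feasible sets $X$ and $Y$ lie in a feasible set $Z$, then $X\cup Y$ is feasible.*

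Indeed, $G[X\cup Y]$ is an induced subgraph of $G[Z]$. It is connected, or rooted, when this is required, because $G[X]$ and $G[Y]$ are and both contain $a$.

### The algorithm

```
L := (B)
repeat n times:                              (a sweep)
    for each v in V:                         (a step)
        L := Merge(the sets in Max(S+v), for all S in L)
return L
```

Merge starts with an empty list and takes its input sets $T$ one at a time. If the list has an entry $X$ such that $X\cup T$ is feasible, it replaces one such entry by $X\cup T$. Otherwise it appends $T$.

### Proof of (a)

**Counting.** Call a list of feasible sets *separated* if no solution contains two of its entries. Every feasible set lies in a solution, so **a separated list has at most $K$ entries**. We apply this twice.

- Every family $\operatorname{Max}(W)$ is separated. By (U), two members inside one solution would have a feasible union inside $W$, contradicting their maximality.
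- The list built by Merge is separated at all times. Enlarging an entry preserves separation, and by (U) an appended set shares no solution with an existing entry.

**Covering.** Call a set *covered* if it lies in an entry of $L$.

> If $X$ is feasible and $X-v$ is covered before a step for $v$, then $X$ is covered after that step.

Indeed, $X\subseteq S+v$ for some $S\in L$. So $X$ lies in some $T\in\operatorname{Max}(S+v)$, and Merge puts $T$ inside an entry.

In particular, covered feasible sets stay covered. By (A) and induction on $j$, every feasible $X$ with $|X\setminus B|\le j$ is covered after $j$ sweeps. After $n$ sweeps each solution is covered and, being maximal, is itself an entry. Since $L$ has at most $K$ entries, it consists of the $K$ solutions, each exactly once.

**Time.** There are $n^2$ steps, each making at most $K$ calls. A call has at most $K$ answers, so it takes time at most $r(n,K)$. In particular it returns at most $r(n,K)$ sets. Merging one set costs at most $K$ unions and membership tests, hence $O(K(s(n)+n))$ time. Multiplying gives (a). ∎

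### Proof of (b)

Here one sweep suffices, and we can discard instead of merging. Let $V_i=\{v_1,\dots,v_i\}$ consist of the first $i$ vertices, and start from $\operatorname{Max}(V_0)=\{\emptyset\}$.

If $X\in\operatorname{Max}(V_i)$, then $X-v_i$ is feasible and lies in some $S\in\operatorname{Max}(V_{i-1})$. Thus $X\subseteq S+v_i\subseteq V_i$, and so $X\in\operatorname{Max}(S+v_i)$.

To compute $\operatorname{Max}(V_i)$, collect the answers of these calls over all $S\in\operatorname{Max}(V_{i-1})$. Discard those that have a feasible one-vertex extension in $V_i$, which by heredity are exactly the nonmaximal ones. Remove repeats with a binary trie. This costs $O(n\,s(n))$ per answer. Every $\operatorname{Max}(W)$ has at most $K$ members, so there are at most $nK$ calls, each costing $O(r(n,K)\,n\,s(n))$ with its filtering. ∎

### Proof of (c)

The input-restricted problem is a special case of the general one, which gives one direction. For hereditary $\mathcal P$, the other direction follows from (a).

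In the other two cases, let $N$ be the number of maximal $\mathcal P$-subgraphs of $G$. Every nonempty $\mathcal P$-subgraph contains an admissible vertex. So run (a) for each admissible $a$ and remove repeats. Each run has $K\le N$. If there is no admissible vertex, just test the empty graph.

To compute $\operatorname{Max}(S+v)$, run the input-restricted algorithm on $G[S+v]$ and keep the answers containing $a$. Every answer of that algorithm is nonempty, because $S$ is, and so contains an admissible vertex $b$. By the counting bound with base $\{b\}$, at most $N$ answers contain any given $b$. There are therefore at most $nN$ answers. So each call, and hence each run, takes time polynomial in $n$ and $N$. ∎

## 4. Incremental time and polynomial space

The remaining theorems of [1] assume that a restricted problem is solvable in time polynomial in $n$ alone. This assumption is the same for the two restricted problems: filter the answers in one direction, and try every vertex in the other.

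**Theorem 2.** *Suppose that the restricted problem is solvable in polynomial time. For each base $B$, the solutions can be listed with polynomial delay and polynomial space. All $N$ maximal $\mathcal P$-subgraphs can be listed in polynomial space, with the $k$-th appearing within time $k\cdot\operatorname{poly}(n)$ and termination within time $(N+1)\operatorname{poly}(n)$.*

This contains Theorem 7.2 of [1], on incremental polynomial time. It also contains Theorem 7.1, on time linear in $N$, without the assumption that $G$ is acyclic or a tree.

The result is known. Polynomial delay for connected-hereditary properties is in [2]. Conte, Grossi, Marino and Versari [5] obtained polynomial space using layered canonical orderings, and Brosse, Limouzy and Mary [6] gave a method based on canonical paths in the solution graph. The results of [5] also include a sharper space bound, and worst-case delay in the connected case without a prescribed vertex. I do not reprove those refinements. The point below is that the classical search tree of [7, 8] works once the vertex list is repeated.

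**Proof.** Let $v_1,\dots,v_m$, with $m=n^2$, be the vertex list repeated $n$ times. Define
$$F_0=\{B\},\qquad F_t=F_{t-1}\cup\{X+v_t:\ X\in F_{t-1},\ X+v_t\text{ feasible}\}.$$
Let $M_t$ be the family of maximal members of $F_t$. By (A) and induction, $F_{jn}$ contains every feasible $X$ with $|X\setminus B|\le j$. So $M_m$ is the set of solutions.

For feasible $T$, put $g_0(T)=B$. For $t\ge1$, let $g_t(T)=g_{t-1}(T)+v_t$ if this set and its union with $T$ are both feasible, and let $g_t(T)=g_{t-1}(T)$ otherwise. Then $g_t(T)$ belongs to $F_t$, is computable in polynomial time, and has a feasible union with $T$.

**Claim.** *If $Z\in F_t$, and $Z$, $T$ and $g_t(T)$ all lie in one feasible set $W$, then $Z\subseteq g_t(T)$.*

We use induction on $t$; the case $t=0$ is trivial. Write $Z=Z'$ or $Z=Z'+v_t$ with $Z'\in F_{t-1}$, and put $Y=g_{t-1}(T)$. By induction $Z'\subseteq Y$, which settles the first case. In the second case $Y+v_t=Y\cup Z$. By (U), this set and its union with $T$ are feasible. Hence $g_t(T)=Y+v_t\supseteq Z$, proving the claim.

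The claim has two consequences.

**(i)** *If $X\in M_t$ lies in a feasible set $T$, then $g_t(T)=X$.* Apply the claim with $Z=X$ and $W=T\cup g_t(T)$, and use the maximality of $X$.

**(ii)** *If $T\in F_t$, then $T\subseteq g_t(T)\in M_t$.* For the inclusion, take $Z=T$ and $W=T\cup g_t(T)$. For maximality, take any $Z\in F_t$ containing $g_t(T)$, and $W=Z$.

In particular, a set $X\in F_t$ belongs to $M_t$ if and only if $g_t(X)=X$.

**The tree.** Its nodes are the pairs $(t,X)$ with $X\in M_t$, and its root is $(0,B)$. For $t\ge1$, the parent of $(t,X)$ is $(t-1,p_t(X))$, where
$$p_t(X)=g_{t-1}(g_{t-1}(X)).$$
This is a node by (ii).

Every node $(t-1,S)$ with $t\le m$ has a child. Indeed, by (ii) the set $X=g_t(S)$ belongs to $M_t$ and contains $S$. Applying (i) twice gives $p_t(X)=S$.

The children can be computed in polynomial time. If $(t,X)$ is a child of $(t-1,S)$, then (i) and (ii) give
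$$X=g_t(X)\subseteq g_{t-1}(X)+v_t\subseteq S+v_t.$$
So $X$ lies in some $T\in\operatorname{Max}(S+v_t)$, and $X=g_t(T)$ by (i). We therefore compute $g_t(T)$ for each such $T$ and keep the distinct results $X$ that satisfy $g_t(X)=X$ and $p_t(X)=S$.

All leaves have depth $m=n^2$, and they are exactly the solutions. Depth-first search lists them with polynomial delay, storing only the child lists along the current path.

**All maximal subgraphs.** In the hereditary and rooted cases, one base suffices. In the connected case, run through the admissible vertices $a$ in increasing order, and print a solution only when $a$ is its least vertex. A suppressed set has already been printed, and each set is met at most $n$ times. Thus at most $nk$ leaves are visited up to the $k$-th output, and at most $nN$ in total. As before, if a connected or rooted property has no admissible vertex in $G$, only the empty graph needs testing. ∎
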